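\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\ep{\varepsilon}
\def\De{\Delta}\def\La{\Lambda}\def\Om{\Omega}\def\Th{\Theta}
\def\Pb{{\bf P}}\def\cO{{\cal O}}
\def\rk{\operatorname{rk}}\def\Hom{\operatorname{Hom}}\def\Ext{\operatorname{Ext}}
\def\pr#1#2{\langle #1,#2\rangle}
\def\pf{\noindent{\it Proof\/}. }
\title{Noether's Problem for Vector Bundles on Smooth Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Throughout, $C\subset\Pb^2$ is a smooth complex curve of degree $d\ge6$ and genus $g$. Max Noether found the largest number of sections of a line bundle of given degree on $C$; complete proofs are due to Ciliberto \cite{cil} and Hartshorne \cite{har}. For semistable bundles of arbitrary rank, slopes between $0$ and $2$ are treated, on any curve, by Brambila-Paz, Grzegorczyk and Newstead \cite{bgn} and by Mercat \cite{m1}. The best general bound on plane curves that we know is that of Feyzbakhsh and Li \cite[Theorem 5.5]{fl}. Put $P(x)=(x+1)(x+2)/2$. For $E$ semistable of slope $d\nu$ with $1\le\nu\le(d-3)/2$, they prove $h^0(E)\le P(\nu)\rk E$. The analogous question for sheaves on $\Pb^2$ is studied in \cite{chr}.

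\medskip\noindent{\sc Definition}. {\it For $\nu\in{\bf Q}$, let $\lambda(\nu)$ be the supremum of $h^0(E)/\rk E$ over all semistable bundles $E$ of slope $d\nu$ on $C$.}

\medskip
We study the problem of computing $\lambda$. (After rescaling and regularization, $\lambda$ is the Brill--Noether function of \cite{fn}.) One has $\lambda(\nu)=0$ for $\nu<0$, and Serre duality gives
\begin{equation}\label{dual}
\lambda(\nu)=\lambda(d-3-\nu)+d\nu-g+1 .
\end{equation}

The answer involves the exceptional bundles on $\Pb^2$. Let $E_\al$ be the one of slope $\al$, let $r_\al$ be its rank, and put
$$\ep_\al=r_\al^{-2},\qquad \De_\al=(1-\ep_\al)/2,\qquad p_\al=P(\al)-\De_\al=\chi(E_\al)/r_\al .$$
Let $x_\al$ be the smaller root of $x(3-x)=\ep_\al$. Every rational number lies in exactly one interval $I_\al=(\al-x_\al,\al+x_\al)$. On $I_\al$ the Dr\'ezet--Le Potier function is $\delta(x)=P(-|x-\al|)-\De_\al$. We put $f=P-\delta$. By (\ref{dual}) it is enough to treat the right halves of the $I_\al$.

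\medskip\noindent{\sc Theorem A}. {\it Let $\nu=\al+t$ be rational, with $\al$ exceptional, $0\le t<x_\al$ and $0\le\nu\le d-3$. Put $M(t)=(dt+g-1)/(g-1+\ep_\al)$.

{\rm i)} If $t=0$, then $\lambda(\nu)=p_\al$.

{\rm ii)} If $0<t\le2\ep_\al/(d+2)$, then $\lambda(\nu)=p_\al M(t)$.

{\rm iii)} If $t\ge2\ep_\al/\min(d,\al+5)$, then $\lambda(\nu)=P(\nu)-\delta(\nu)$.

{\rm iv)} If $\al>d-6$ and $t\ge2\ep_\al/(d+2)$, then $\lambda(\nu)=\max\{f(\nu),p_\al M(t)\}$.

\noindent These values are attained. In {\rm i)} and {\rm iii)} they are attained exactly by the restrictions of semistable bundles on $\Pb^2$ of slope $\nu$ and discriminant $\De_\al$, resp.\ $\delta(\nu)$.}

\medskip
There remain the windows $2\ep_\al/(d+2)<t<2\ep_\al/(\al+5)$ with $0\le\al\le d-6$. Here $\delta$ appears a second time, evaluated at another slope.

\medskip\noindent{\sc Theorem B}. {\it Let $\al$ be exceptional, $0\le\al\le d-6$.

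{\rm i)} If $\nu=\al+t\in I_\al$ lies in the window, then
$$f(\nu)\le\lambda(\nu)\le\max\Big\{f(\nu),\ p_\al\frac{\nu+2}{\al+2}\Big\}<f(\nu)+\ep_\al .$$

{\rm ii)} Let $\ga\in I_\be$ be rational with $\ga\le-7$ and $e:=\ga+d-3-\al\ge3$. Suppose that $\ga=\be$ or $|\ga-\be|\ge3\ep_\be/\min(-\ga,e)$, and put $D=\De_\be$, resp.\ $D=\delta(\ga)$. With $m=\al-\ga$ and $t=\ep_\al m/(P(m)-1+\De_\al-D)$ one has
$$\lambda(\al+t)=p_\al(1+t/m),$$
and this value is attained.}

\medskip
So the bound of \cite{fl} quoted above is sharp only for integral $\nu$, and $\lambda$ is discontinuous at every exceptional slope in $[0,d-3]$. The two theorems compute $\lambda$, for every $C$, at the rational points of an open subset of $[0,d-3]$ whose complement has measure bounded independently of $d$ (Remark \ref{measure}). At the remaining slopes we obtain only the estimate B~i), and we do not treat the problem with the rank fixed. As an application we prove the second inequality of Mercat's conjecture for $C$ (Corollary \ref{mercat}); the first is proved in \cite{fl}.

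\medskip\noindent{\sc Notation}

\smallskip
Stability means slope stability. We write $\rho$ for the rank on $\Pb^2$ and $\rk$ for the rank on $C$. A sheaf $E$ on $C$ is also a sheaf on $\Pb^2$, with $\rho(E)=0$ and $c_1(E)=d\rk E$. The {\it slopes\/} of a sheaf $A$ are those of the Harder--Narasimhan factors of $A$ modulo torsion. We write $A_{>x}$ and $A_{\ge x}$ for the corresponding steps of the filtration, torsion included. If $L$ is an affine function on ${\bf R}$, then $L'$ is its derivative. Finally, for rational $x$ we put $y(x)=p_x$ if $x$ is exceptional and $y(x)=f(x)$ otherwise.

\section{Bound on the number of sections}

We shall replace the sections of $E$ by an auxiliary sheaf on $\Pb^2$ and bound its Euler characteristic by linear inequalities of the following kind.

\begin{defi}
For a coherent sheaf $A$ on $\Pb^2$ and an affine function $L$, put $\pr AL=\chi(A)-L'c_1(A)-L(0)\rho(A)$. We say that $L$ dominates an interval $J$ if $\pr AL\le0$ for every stable torsion-free sheaf $A$ with $\mu(A)\in J$.
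\end{defi}

The pairing is additive in $A$, and equals $\chi(A)-\rho(A)L(\mu(A))$ if $\rho(A)>0$. So if $L$ dominates $J$, then $\pr AL\le0$ for every torsion-free $A$ whose slopes lie in $J$.

\begin{thm}\label{upper}
The values stated in Theorems {\rm A} and {\rm B ii)}, and the maximum in Theorem {\rm B i)}, are upper bounds for $\lambda$.
\end{thm}

\begin{rem}\label{dlp}
{\rm We use the following results of Dr\'ezet and Le Potier \cite{dlp,dre}. Define the discriminant by $\chi(A)=\rho(A)(P(\mu(A))-\De(A))$.

a) Stable sheaves have $\De\ge0$, and Riemann--Roch reads
$$\chi(A,B)=\rho(A)\rho(B)\big(P(\mu(B)-\mu(A))-\De(A)-\De(B)\big).$$

b) $E_\al$ is stable and rigid, with discriminant $\De_\al$. One has $E_\al^*=E_{-\al}$ and $E_\al(1)=E_{\al+1}$. The $I_\al$ are disjoint and cover ${\bf Q}$.

c) For each rational $x$ there is a semistable torsion-free sheaf $V$ of slope $x$ with $\chi(V)=y(x)\rho(V)$. We call such a sheaf {\it extremal}.

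Note that $\ep_\al/3<x_\al\le x_0=(3-\sqrt5)/2=0.381\ldots$, that $1/x_0=3-x_0$, and that $1/2<\delta\le1$. A non-integral exceptional slope has $\De_\al\ge3/8$ and distance more than $x_0$ from ${\bf Z}$. On $I_\al$ we have $f=\max(f_\al^-,f_\al^+)$, where
\begin{align*}
f_\al^-(x)&=P(x)-P(x-\al)+\De_\al=p_\al-\ep_\al+\al(x-\al),\\
f_\al^+(x)&=P(x)-P(\al-x)+\De_\al=p_\al-\ep_\al+(\al+3)(x-\al).
\end{align*}}
\end{rem}

\begin{lem}\label{dom}
{\rm i)} If $A\not\cong E_\al$ is stable of slope $x$ and $|x-\al|<3$, then $\chi(A)/\rho(A)\le\max(f_\al^-(x),f_\al^+(x))$.

{\rm ii)} An affine function $L$ dominates $[u,v]$ if both of the following hold.
\begin{itemize}
\item Either $L(v)\ge P(v)$; or $v\in I_\al$, $L'\le\al$, $L(v)\ge f(v)$, and $L(\al)\ge p_\al$ in case $\al\le v$.
\item Either $L(u)\ge P(u)$; or $u\in I_\be$, $L'\ge\be+3$, $L(u)\ge f(u)$, and $L(\be)\ge p_\be$ in case $\be\ge u$.
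\end{itemize}
If the second alternatives hold with $u=\be$ and $v=\al$, then $\pr AL<0$ for all stable $A\not\cong E_\al,E_\be$ with slope in $[u,v]$.
\end{lem}

\pf i) Stability and Serre duality give $\chi(E_\al,A)\le0$ if $x\le\al$, and $\chi(A,E_\al)\le0$ if $x>\al$. Now apply Riemann--Roch.

ii) The second alternative at $v$ gives $L\ge\max(f_\al^-,f_\al^+)$ on $(-\infty,v]$. So $L$ dominates $[\al-1,v]$, and $L(\al-1)\ge f_\al^-(\al-1)\ge P(\al-1)$. Likewise the second alternative at $u$ shows that $L$ dominates $[u,\be+1]$ and that $L(\be+1)\ge P(\be+1)$. On the rest of $[u,v]$ we have $L\ge P$ by convexity, and we use $\De\ge0$. If $u=\be$ and $v=\al$, these inequalities for $L$ are strict.

\begin{lem}\label{ray}
Let $\al\ge0$ be exceptional and $b\ge x_0$. Assume $\al=0$ or $\al+b\ge3$. Put $L(x)=p_\al(x+b)/(\al+b)$. Then $\pr AL<0$ for every stable $A\not\cong E_\al$ with slope in $[0,\al]$.
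\end{lem}

\pf The case $\al=0$ is contained in Lemma \ref{dom} i). If $0<\al<3$, that lemma gives $p_\al\le f_0^+(\al)=3\al$. If $\al\ge3$, then $p_\al\le\al^2+1<\al(\al+b)$. In both cases $L'\le\al$, so $L>f_\al^-$ on $(-\infty,\al]$. This settles slopes greater than $\al-3$, and gives $L(\al-1)>P(\al-1)$. For $\al\ge3$ we also have $(p_\al-1)b\ge(3\al-\frac12)x_0>\al$, that is, $L(0)>P(0)$. Hence $L>P$ on $[0,\al-1]$.

\medskip
Call a rational number $\eta=\al+\tau\in I_\al$ {\it regular\/} if $\tau=0$ or $\tau\ge2\ep_\al/(d+2)$. For such $\eta$, let $\ell_\eta$ be the affine function that agrees with $y$ at $\eta-d$ and $\eta$. Then $\ell'_\eta=\eta-(d-3)/2$, so
\begin{equation}\label{onC}
\pr G{\ell_\eta}=\deg G-d\eta\rk G\quad\mbox{for every coherent sheaf $G$ on $C$.}
\end{equation}
We have $\al-d+3\le\ell'_\eta\le\al$. If $\tau>0$, then $\ell_\eta(\al)-p_\al=\tau(d+3)/2-\tau^2-\ep_\al\ge0$. By Lemma \ref{dom}, {\it $\ell_\eta$ dominates $[\eta-d,\eta]$}. For $\tau>0$ we also use the line through $(\al,p_\al)$ and $(\eta,f(\eta))$:
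$$\La_\tau(x)=p_\al+(\al+3-\ep_\al/\tau)(x-\al).$$
Since $\ell_\eta(\al)\ge p_\al$, we have $\La'_\tau\ge\ell'_\eta$.

The next lemma is a sheaf-theoretic refinement of the estimate for the first wall in \cite{fl}. Its proof is given at the end of the section.

\begin{lem}\label{key}
Let $\eta$ be regular and $u,v\in[\eta-d,\eta]$. Let $E$ be a bundle of rank $r$ on $C$ with slopes $\le d\eta$. Let $0\to K\to F\to E$ be exact on $\Pb^2$, where $F$ has slopes $\ge v$ and $K$ is torsion-free with slopes $\le u$.

{\rm i)} If $L$ dominates $[v,\eta]$, $L(\eta)\ge y(\eta)$ and $L'\ge\ell'_\eta$, then $\pr FL\le0$. If moreover $L'>\ell'_\eta$ and $\pr FL=0$, then $F_{>\eta}=0$.

{\rm ii)} If $L$ dominates $[\eta-d,u]$, $L(\eta-d)=y(\eta-d)$ and $L'\le\ell'_\eta$, then $\pr FL\le r(y(\eta)-L(\eta))$.
\end{lem}

\noindent{\it Proof of Theorem\/} \ref{upper}. Let $E$ be semistable of rank $r$ and slope $d\nu$, with $\nu=\al+t$. Write $p,\ep,\De$ for $p_\al,\ep_\al,\De_\al$, and put $a=d-3-\al$ and $t_1=2\ep/(d+2)$. If $\nu=0$, then $h^0(E)\le r$, with equality only for trivial $E$. The case $\nu=d-3$ is dual. So assume $0<\nu<d-3$; then $a>x_0$.

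Put $\tau=0$ if $t=0$, and $\tau=\max(t,t_1)$ otherwise. We apply Lemma \ref{key} with $\eta=\al+\tau$, and write $\ell=\ell_\eta$ and $\La=\La_\tau$. Since $0<\eta<d-3$, the function $\ell$ is positive on $[\eta-d,\eta]$.

Let $N$ be the kernel of $H^0(E)\otimes\cO_{\Pb^2}\to E$. Put
$$F=(H^0(E)\otimes\cO_{\Pb^2})/N_{>-3},\qquad K=N/N_{>-3}.$$
Then $F$ is globally generated, and the kernel $K$ of $F\to E$ has slopes $\le-3$. As $H^0$ and $H^2$ of $N_{>-3}$ vanish, we have $h^0(E)\le\chi(F)$.

Suppose we know an inequality $\pr F\Th\le rT$, where
\begin{equation}\label{cond}
\Th(x)=-s(x+b),\quad s>0,\quad x_0\le b<3,\quad\mbox{and $\al=0$ or $\al+b\ge3$.}
\end{equation}
Put $L(x)=\sigma(x+b)$ with $\sigma=\max\{p/(\al+b),\,y(\eta)/(\eta+b)\}$. By Lemmas \ref{ray} and \ref{dom} i), $L$ dominates $[0,\eta]$. Also $L'>\ell'$, because $L(-b)<\ell(-b)$ and $L(\eta)\ge\ell(\eta)$. So $\pr FL\le0$, and $(\sigma+s)\chi(F)=s\pr FL+\sigma\pr F\Th\le\sigma rT$. This says
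\begin{equation}\label{elim}
\frac{h^0(E)}r\le T\max\Big\{\frac p{p-\Th(\al)},\ \frac{y(\eta)}{y(\eta)-\Th(\eta)}\Big\}.
\end{equation}
For $t>0$, the first term is at least the second if and only if $\La(-b)\ge0$.

One source of such inequalities is
$$\Om(x)=f^+_{\al-d}(x)=-a(x+b_0),\qquad b_0=(a+3)/2-\De/a .$$
By Riemann--Roch, $r_\al\pr A\Om=\chi(E_{-a},A)$ for all $A$. Let $t>0$ and $\bar F=F/K_{\ge-a}$. By slopes, $\Ext^2(E_{-a},\bar F)=0$ and $\Hom(E_{-a},\bar F)$ injects into $\Hom(E_{-a},E)$. Moreover $\Ext^1(E_{-a},E)=\Hom(E,E_\al|_C)^*=0$, because $E_\al|_C$ is stable (Lemma \ref{res}, whose proof does not use the present theorem). Hence
\begin{equation}\label{omega}
\pr{F/K_{\ge-a}}\Om\le\pr E\Om=r(dt+g-1).
\end{equation}
A direct computation gives $f(\nu)-\Om(\nu)=dt+g-1$ and
\begin{equation}\label{diff}
\La(x)-\Om(x)=g-1+\ep+(d-\ep/\tau)(x-\al).
\end{equation}
We now choose $\Th$ in five cases.

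\smallskip
1) {\it $t=0$.} Put $b=\max(x_0,3-\al)$ and $\Th(x)=-p_a(x+b)/(a+3-b)$. As $\al+a\ge3$, Lemma \ref{ray} applies to the pair $(a,3-b)$ and shows that $\Th(-3-x)$ dominates $[0,a]$. Since $\chi(A)\le\chi(A^*(-3))$ for torsion-free $A$, the function $\Th$ dominates $[\al-d,-3]$. It agrees with $\ell$ at $\al-d$ and is smaller at $-b$. Lemma \ref{key} ii) gives $T=p-\Th(\al)$, and (\ref{elim}) gives the bound $p$.

\smallskip
2) {\it $t>0$ and $\al>d-6$.} Here $a<3$, so $K_{\ge-a}=0$. We take $\Th=\Om$ and $T=dt+g-1$. Lemma \ref{dom} i) gives $1\le f_a^-(0)$, which means $b_0\ge a+\ep/a$. Also $b_0<\min(3,a+\frac32)$. So (\ref{cond}) holds. If $t\ge t_1$, the right side of (\ref{elim}) is $\max\{pM(t),f(\nu)\}$. If $t\ge2\ep/d$, then $f(\nu)$ is strictly the larger term, since by (\ref{diff})
$$\La(-b_0)\le g-1+\ep-\tfrac d2(d-3+\ep/a)<0 .$$
If $t\le t_1$, then $\La(-b_0)\ge g-1+\ep-\frac12(d-2)(d-\frac32)>0$, and the bound is $pM(t)$.

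\smallskip
3) {\it $t\ge t_1$ and $\al\le d-6$.} Put $b=3-x_0$. Let $\Th$ vanish at $-b$ and agree with $f$ at $\nu-d$. Since $b_0>b$ and $\ell(-b)>0$, we have $\Om'\le\Th'\le\ell'$. With $z=a-t>1/x_0$ we have
$$f(\nu-d)=3z+(a-3)(z-a/2)+\De\ge3z,$$
so $\Th(-3)\ge3zx_0/(z+x_0)\ge1=P(-3)$. Thus $\Th$ dominates $[\nu-d,-3]$, and Lemma \ref{key} ii) gives $T=f(\nu)-\Th(\nu)$.

If $\La(-b)<0$, then (\ref{elim}) gives the bound $f(\nu)$. This happens for $t\ge2\ep/(\al+5)$, since then $\La'\ge(\al+1)/2>p/(\al+b)$. Otherwise $f(\nu)\le p(\nu+b)/(\al+b)$, and the bound is at most $p(\nu+b)/(\al+b)\le p(\nu+2)/(\al+2)$. The last number is less than $f(\nu)+\ep=p+(\al+3)t$.

\smallskip
4) {\it $0<t\le t_1$ and $\al\le d-6$.} Put $w=4\De/(d-2)<\frac12$ and $j=a+2-w$. By (\ref{diff}), $\La$ and $\Om$ agree at $-j$, with value
$$P(-j)-P(-1-w)+\De\ge P(-j)+\De .$$
As $\La'\le\al$, the function $\La$ dominates $[-j,\eta]$. In particular $\La(-3)\ge1$, while $\Om(-3)=1-P(a-3)+\De<1$. Choose $\Th=(1-\theta)\Om+\theta\La$ with $0<\theta\le1$ and $\Th(-3)=1$. Then $\Th$ dominates $[-j,-3]$, so $\pr{K_{\ge-a}}\Th\le0$. Lemma \ref{key} i) gives $\pr{F/K_{\ge-a}}\La\le0$. With (\ref{omega}), we may take $T=(1-\theta)(dt+g-1)$.

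Here $s\ge j/2+\De/(j-3)>2$ and $b=3-1/s$. So (\ref{cond}) holds if $\al=0$ or $\al\ge\frac12$. If $0<\al<\frac12$, then $d\ge7$, $j>5$ and $\De\ge\frac38$. Hence $s\ge\frac52+\frac3{16}>1/x_0>1/\al$, and (\ref{cond}) holds again. Finally $\La(-b)\ge\Th(-b)=0$ and $0<p-\Th(\al)=(1-\theta)(g-1+\ep)$. So (\ref{elim}) gives the bound $pM(t)$.

\smallskip
5) {\it The situation of Theorem\/} B ii). We have $7\le m\le d-6$ and $\ep/t=(m+3)/2+(\De-D)/m$. Hence $t_1<t<\ep/4$, and
$$\La'=(\al+\ga+3)/2+(D-\De)/m,\qquad\La(\ga)=y(\ga).$$
Let $\Th$ and $\Psi$ be the lines joining $(\ga,y(\ga))$ to $(-3,1)$ and to $(\nu-d,f(\nu-d))$, respectively. Using $0\le D\le1$, $\delta(\nu)\le1$ and $\ga-\nu+d>5$, we find
$$\ga/2\le\Th'\le\ga/2+1/4,\qquad \Psi'<\ga+(t-e)/2+1/5 .$$
Also $y(\ga)-\Om(\ga)=P(e)-\De-D>0$, so $\Psi'>\Om'$. Therefore
$$\al-d+3<\Psi'<\be,\qquad\be+3\le\Th'<\La'<\al,\qquad\Psi'<\ell' .$$
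If $\be>\ga$, then $\Th(\be)-p_\be=(\be-\ga)(\Th'-\be)-\ep_\be\ge0$, because $\Th'-\be\ge-\ga/3$. If $\be<\ga$, then $\Psi(\be)-p_\be=(\ga-\be)(\be+3-\Psi')-\ep_\be\ge0$, because $\be+3-\Psi'\ge e/3$. By Lemma \ref{dom},
\begin{equation}\label{three}
\mbox{$\Psi$, $\Th$, $\La$ dominate $[\nu-d,\ga]$, $[\ga,-3]$, $[\ga,\nu]$, respectively.}
\end{equation}
Lemma \ref{key} gives $\pr{F/K_{>\ga}}L\le r(f(\nu)-L(\nu))$ for $L=\Psi$ and for $L=\La$. So the same holds for their convex combination $\Th$. Since $\pr{K_{>\ga}}\Th\le0$, we may take $T=f(\nu)-\Th(\nu)$. Here $8/3<b<3$, so (\ref{cond}) holds, and $\La(-b)\ge\Th(-b)=0$. As $\La-\Th$ vanishes at $\ga$, the bound (\ref{elim}) is $p(\nu-\ga)/(\al-\ga)=p(1+t/m)$.

\medskip
\noindent{\it Proof of Lemma\/} \ref{key}. Write $\ell=\ell_\eta$. We first show $\pr F\ell\le0$. Let $K_1=(K\cap F_{>\eta})_{\ge\eta-d}$ and $G=F_{>\eta}/K_1$. The sheaves $F/F_{>\eta}$ and $K_1$ are torsion-free with slopes in $[\eta-d,\eta]$. So $\pr F\ell\le\pr G\ell$.

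The equation of $C$ maps $G(-d)$, which has slopes $>\eta-d$, into the kernel of $G\to E$, which is torsion-free with slopes $<\eta-d$. This map is therefore zero. Thus $G$ is a torsion sheaf, the kernel vanishes, and $G\subset E$. Now (\ref{onC}) gives $\pr G\ell\le0$.

i) We have $\pr{F/F_{>\eta}}L\le0$. The inequality just proved applies to $A=F_{>\eta}$, and
$$\pr AL=\pr A\ell-(L'-\ell')(c_1(A)-\eta\rho(A))-(L(\eta)-y(\eta))\rho(A)\le0 .$$
If $L'>\ell'$, equality forces $c_1(A)=\eta\rho(A)$, so $A$ has finite support. Then $A$ embeds in $E$, hence is zero.

ii) Put $A=F/K_{\ge\eta-d}$, so that $\pr FL\le\pr AL$ and $\pr A\ell\le0$. The kernel of $A\to E$ has slopes $<\eta-d$, whence $c_1(A)-(\eta-d)\rho(A)\le rd$. Therefore $\pr AL\le(\ell'-L')rd=r(y(\eta)-L(\eta))$.

\section{Restriction and evaluation maps}

An extremal sheaf $V$ is locally free, since $V^{**}$ also obeys Lemma \ref{dom} i). The next proof follows the method of Bogomolov's restriction theorem (see \cite{lan}). Restricted bundles are used in Brill--Noether theory in \cite{kop}.

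\begin{lem}\label{res}
Let $V$ be extremal of slope $x\in I_\al$, with $x=\al$ or $|x-\al|\ge2\ep_\al/(d+2)$. Then $V|_C$ is semistable. Moreover $E_\al|_C$ is stable.
\end{lem}

\pf After dualizing we may assume that $x$ is regular. Let $G$ be a quotient bundle of $V|_C$ and $A=\ker(V\to G)$. As $V(-d)\subset A\subset V$, the slopes of $A$ lie in $[x-d,x]$. By (\ref{onC}),
$$\deg G-dx\rk G=-\pr A{\ell_x}\ge0 .$$
If $V=E_\al$ and equality holds, then $A\cong E_\al$ or $A\cong E_\al(-d)$, by the last assertion of Lemma \ref{dom}. So $G=0$ or $G=V|_C$.

\medskip
Until the end of Proposition \ref{corner}, fix an exceptional $\al$ with $0\le\al<d-3$. Put $Z=E_\al|_C$, and keep the abbreviations $p,\ep,\De,a,t_1$.

\begin{lem}\label{syz}
Let $t_1<\tau<x_\al$ and $\ga<\al$, and suppose that $\La_\tau$ dominates $[\ga,\al]$. Let $G$ be a bundle on $C$ with slopes $<d(\al+\tau)$. Then the kernel $N$ of $\Hom(E_\al,G)\otimes E_\al\to G$ on $\Pb^2$ has slopes $<\ga$.
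\end{lem}

\pf The sheaf $N$ is locally free with slopes $\le\al$. A stable reflexive subsheaf of slope $\al$ would project isomorphically onto $E_\al$, whereas $\Hom(E_\al,N)=0$. So the slopes are $<\al$.

Suppose the first Harder--Narasimhan factor $N_1$ has slope in $[\ga,\al)$. Choose a rational $t\in[t_1,\tau)$ such that $G$ has slopes $\le d(\al+t)$. Apply Lemma \ref{key} i) to $(\Hom(E_\al,G)\otimes E_\al)/N_1$, with $v=\al$ and $L=\La_t$. As $\pr{E_\al}{\La_t}=0$, we get $\pr{N_1}{\La_t}\ge0$. But $\La_t>\La_\tau$ on $(-\infty,\al)$, so $\pr{N_1}{\La_t}<\pr{N_1}{\La_\tau}\le0$, which is absurd.

\begin{lem}\label{hom}
Let $G$ be semistable on $C$ of slope $d(\al+t)$, where $0<t<2\ep/d$. Then
$$r_\al\hom(Z,G)\le M(t)\rk G\qquad\mbox{and}\qquad h^0(G)\ge p\,r_\al\hom(Z,G).$$
\end{lem}

\pf For $\tau=2\ep/d$ we have $\La_\tau(-a)=p_{-a}$ and $3-a\le\La'_\tau\le\al$. So $\La_\tau$ dominates $[-a,\al]$, and the sheaf $N$ of Lemma \ref{syz} has slopes $<-a$. Thus $H^0(N)=0$, which gives the second inequality. Also $\Hom(E_{-a},N)=0$, so
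$$\hom(Z,G)\,\chi(E_{-a},E_\al)\le\hom(E_{-a},G).$$
Here $\chi(E_{-a},E_\al)=r_\al^2(g-1+\ep)$. As in (\ref{omega}), the right side is $r_\al(dt+g-1)\rk G$.

\section{Sharpness of the bounds}

The next three propositions, together with Theorem \ref{upper}, prove Theorems A and B.

\begin{prop}
If $\nu\in[0,d-3]$ is regular and $V$ is extremal of slope $\nu$, then $V|_C$ is semistable and $h^0(V|_C)\ge y(\nu)\rho(V)$. In cases {\rm i)} and {\rm iii)} of Theorem {\rm A}, every bundle attaining the bound is of this form.
\end{prop}

\pf The first assertion follows from Lemma \ref{res} and $H^2(V)=H^0(V(-d))=0$.

Let $E$ have rank $r$ and attain the bound; we may assume $0<\nu<d-3$. Equality in (\ref{elim}) gives $\chi(F)=ry(\nu)$ and $\pr FL=0$. Hence $F_{>\nu}=0$ by Lemma \ref{key} i). In the cases considered $L(\nu)=y(\nu)$, and $L(\al)>p$ if $t>0$. So $\pr AL<0$ for every stable $A$ with slope in $[0,\nu)$. It follows that $F$ is extremal of slope $\nu$ and rank $r$.

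The image of $F|_C\to E$ is semistable of slope $d\nu$ and contains all sections of $E$. By Theorem \ref{upper} it has rank $r$. Thus $F|_C\cong E$.

\medskip
The following construction extends those of \cite{bgn} and \cite{m1} from $\cO_C$ to $Z$.

\begin{prop}\label{small}
Let $\nu=\al+t$ be rational, with $0<t<2\ep/d$. There is a semistable bundle $E$ of slope $d\nu$ with $h^0(E)\ge pM(t)\rk E$.
\end{prop}

\pf All sheaves in this proof are on $C$. Put $\deg_\al G=\deg G-d\al\rk G$ and
$$\kappa=\frac{M(t)-1}{dt}=\frac{1-\ep/(dt)}{g-1+\ep}.$$
This is a strictly increasing function of $t$. Let $G$ be a bundle with slopes in $[d\al,d\nu)$. Apply Lemma \ref{hom} to its Harder--Narasimhan factors, and use the stability of $Z$ for a factor of slope $d\al$. This gives
\begin{equation}\label{star}
r_\al\hom(Z,G)-\rk G\le\kappa\deg_\al G,\quad\mbox{strictly if $\deg_\al G>0$.}
\end{equation}
In both cases below, $n>0$ and $W$ is a vector space of dimension $r_\al n(1-\kappa(g-1))$. So
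\begin{equation}\label{num}
r_\al\dim W-\kappa n=n/(dt),\qquad r_\al\dim W=M(t)\,n/(dt).
\end{equation}

\smallskip
1) {\it $\kappa\le0$.} Take $Q$ with $\deg_\al Q=n$ and $\rk Q=-\kappa n$: a semistable bundle if $\kappa<0$, and a torsion sheaf if $\kappa=0$. Put $W=\Ext^1(Q,Z)^*$ and form the universal extension
$$0\to W\otimes Z\to E\to Q\to0 .$$
Then $\Hom(E,Z)=0$, and $E$ has rank $n/(dt)$ and slope $d\nu$.

If $E$ is not a semistable bundle, it has a semistable quotient bundle $G$ with slope in $[d\al,d\nu)$. The cokernel $Q_1$ of $W\otimes Z\to G$ is a quotient of $Q$, and $\deg_\al Q_1\le\deg_\al G$. Hence
$$\rk G-r_\al\hom(Z,G)\le\rk Q_1\le-\kappa\deg_\al Q_1\le-\kappa\deg_\al G .$$
By (\ref{star}), $\deg_\al G=0$, and so $Q_1=0$. Then $G$ is a quotient of $W\otimes Z$ of the same slope, hence a sum of copies of $Z$. This contradicts $\Hom(E,Z)=0$.

\smallskip
2) {\it $\kappa>0$.} Take a semistable bundle $B$ with $\deg_\al B=-n$ and $\rk B=\kappa n$. Since $1/\kappa>2g-2$, we have $\Ext^1(B,Z)=0$. Put $W=\Hom(B,Z)^*$, and let $E$ be the cokernel of the canonical map $B\to W\otimes Z$. If this map is injective, $E$ has rank $n/(dt)$ and slope $d\nu$. Otherwise $E$ has larger rank and smaller slope. So it suffices to exclude a semistable quotient bundle $G$ of $E$ of slope $<d\nu$.

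Given such a $G$, the map $W\to\Hom(Z,G)$ is non-zero. By the definition of $W$, the composite $B\to\Hom(Z,G)\otimes Z$ is non-zero too. It lands in the kernel $N$ of the evaluation map to $G$. So $N_1=N_{\ge\mu(B)}$ is non-zero. The sheaf $G_1=(\Hom(Z,G)\otimes Z)/N_1$ is an extension of $G$ by $N/N_1$. Hence it is a bundle with slopes in $[d\al,d\nu)$, and $\hom(Z,G_1)\ge\hom(Z,G)$. By (\ref{star}),
$$\kappa\deg_\al G_1=-\kappa\deg_\al N_1\le\rk N_1=r_\al\hom(Z,G)-\rk G_1\le\kappa\deg_\al G_1 .$$
Thus equality holds in (\ref{star}) with $\deg_\al G_1>0$, which is impossible.

\smallskip
In both cases $W$ injects into $\Hom(Z,E)$. The claim follows from (\ref{num}) and Lemma \ref{hom}.

\begin{prop}\label{corner}
In the situation of Theorem {\rm B ii)} there is a semistable bundle $E$ of slope $d(\al+t)$ with $h^0(E)\ge p(1+t/m)\rk E$.
\end{prop}

\pf Let $V$ be extremal of slope $\ga$ and rank $\rho$. By Lemma \ref{res}, $V|_C$ is semistable. As $\Ext^2(V,E_\al)=0$, we can choose a subspace $W^*\subset\Hom(V,E_\al)$ of dimension $\chi(V,E_\al)=\rho r_\al(P(m)-\De-D)$. Then $r_\al\dim W=\rho+\rho m/t$. Let $E$ be the cokernel of $V|_C\to W\otimes Z$. If this map is injective, $E$ has rank $\rho m/t$ and slope $d(\al+t)$. Otherwise its slope is smaller.

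Suppose $E$ has a quotient bundle $G$ that is semistable of slope $<d(\al+t)$. As in the previous proof, $V$ maps non-trivially to the sheaf $N$ of Lemma \ref{syz}. But by (\ref{three}) and that lemma, $N$ has slopes $<\ga$. So no such $G$ exists, the map is injective, and $E$ is a semistable bundle. Since $H^0(V|_C)=0$, we get $h^0(E)\ge p\,r_\al\dim W=p(1+t/m)\rk E$.

\medskip
The Clifford index of $C$ is $d-4$. So the next statement is part (ii) of Mercat's conjecture \cite{m2}, as formulated in \cite[Conjecture 3.1]{ln}.

\begin{cor}\label{mercat}
If $E$ is semistable of rank $r$ on $C$ and $1\le\mu(E)\le d-2$, then $h^0(E)\le r+(\deg E-r)/(d-3)$.
\end{cor}

\pf We must show $\lambda(\nu)\le1+(d\nu-1)/(d-3)$ for $1/d\le\nu\le1-2/d$. For $\nu\le2/(d+2)$ we have $\lambda(\nu)=1+(d\nu-1)/g$. For $2/(d+2)<\nu<x_0$, Theorem B i) gives $\lambda(\nu)\le1+\nu/2$. Both suffice.

For $\nu>x_0>\frac13$ it is enough to prove $\lambda(\nu)\le1+\nu$. By Lemma \ref{dom} i), $y(x)\le f_1^-(x)=1+x$ on $[0,1)$. So assume $\lambda(\nu)\ne y(\nu)$. Let $\nu\in I_\al$ and $t=|\nu-\al|$, and note that $M(t)\le1+t/(d-3)$ if $t<2\ep_\al/d$.

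If $\nu>\al$, Theorems A and B i) give $\lambda(\nu)\le p_\al(\nu+2)/(\al+2)\le1+\nu$. If $\nu<\al$, apply Theorem A at $d-3-\nu=a+t$, where $a=d-3-\al>d-6$. It shows $t<2\ep_\al/d$, so $\al<1$. Since $p_a\le g-1$, we get from (\ref{dual})
$$\lambda(\nu)=p_\al-dt+p_a(M(t)-1)\le p_\al-dt/2\le1+\nu .$$

\begin{rem}\label{measure}
{\rm We estimate the set of slopes left open. The union of the $I_\al$ has full measure (a case of McShane's identity; see \cite{spr,ves}). Hence $\sum_{k\le\al<k+1}\ep_\al<3/2$ for each integer $k$, and only the windows matter.

Fix $\al\le d-6$, put $a=d-3-\al$, and use the coordinate $n=2\ep_\al/t\in(\al+5,d+2)$. With $j=-\ga\in[7,a-3]$, Theorem B ii) concerns
$$n(j)=\al+j+3+2(\De_\al-\delta(j))/(\al+j).$$
Extended by $1/2$ outside the $I_\be$, the function $\delta$ is Lipschitz with constant $3/2$. So $n(j)$ is increasing, Lipschitz with constant $2$, and within $1$ of $\al+j+3$. If $-j\in I_\be$ and $n(j)$ is rational, then so is $j$, since $\La_t$ meets $f_\be^+$ or $f_\be^-$ at $-j$.

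The excluded $j$ in $[i,i+1]$ have measure $O(1/i+1/(a-i))$. So the part of the window that is not covered has measure at most an absolute constant times
$$\ep_\al\Big(\frac1{(\al+5)^2}+\sum_{7\le i\le a-3}\frac1{(\al+i)^2}\Big(\frac1i+\frac1{a-i}\Big)\Big).$$
The sum over $\al$ is $O\big(1+\sum_i i^{-2}+\sum_{7\le l\le d-6}1/(l(d-4-l))\big)=O(1)$.}
\end{rem}

\begin{rem}
{\rm All the values found here depend only on $d$ and $\nu$. We do not know whether this remains true in the rest of the windows. Nor do we know, in general, the smallest rank in which $\lambda(\nu)$ is attained.}
\end{rem}

\end{document}
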